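# Improved Bounds on Reflection and Transmission for Conformal Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transmission coefficient of a unitary conformal defect between theories with central charges $c_1\le c_2$ is known to be at most $2c_1/(c_1+c_2)$. We show that this bound is optimal exactly when $c_2-c_1$ is itself a unitary Virasoro central charge. For all other values we prove a strictly stronger bound, valid for every unitary defect. For defects whose displacement operator lies in a vertex operator algebra we obtain an explicit bound. It is attained by Gaiotto's domain walls between all consecutive minimal models and between all consecutive $E_8$ cosets.

## 1 Introduction

A conformal defect between two critical one-dimensional quantum systems reflects part of the energy that falls on it and transmits the rest. It is natural to ask how transparent such a defect can be when only the two central charges are given.

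Consider two unitary conformal field theories with central charges $c_1\le c_2$, joined along a line. After folding, the defect becomes a boundary condition for the product theory. It is conformal if, on the boundary,
$$T^1+T^2=\bar T^1+\bar T^2 .\tag{1.1}$$
Quella, Runkel and Watts [1] used the two-point functions of these fields to define a reflection coefficient $\mathcal R$ and a transmission coefficient $\mathcal T=1-\mathcal R$. Their examples led them to propose
$$\mathcal T\le\frac{2c_1}{c_1+c_2},\qquad\text{that is,}\qquad \mathcal R\ge\frac{c_2-c_1}{c_1+c_2}.\tag{1.2}$$
They asked whether this can be proved, and whether it can be improved.

The first question has been settled. Weaker bounds follow from reflection positivity [2], and Meineri, Penedones and Rousset derived (1.2) from the averaged null energy condition [3]. Transmission is also bounded by the effective central charge that measures entanglement [4, 5], which leads back to (1.2) when only $c_1$ and $c_2$ are known. The closest result on the second question is due to Furuta, Kusuki, Onagi and Tang [6]. They improve (1.2) for theories with affine symmetry, assuming that the defect preserves the diagonal current algebra. We are not aware of an improvement that involves only the central charges.

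Here we give one. If (1.2) were saturated, the reflected degrees of freedom of the second theory would form a Virasoro algebra of central charge $c_2-c_1$. Unitarity allows only certain values of this number [7]. The main work is to make this obstruction quantitative, since the stress tensors at a general defect need not be mutually local.

Section 2 states the assumptions and the two bounds. The bound for general defects is derived in section 3. In section 4 we derive the explicit bound and show that it is attained in two infinite families of examples. The analytic estimates are collected in two appendices.

## 2 Reflection and transmission coefficients

### 2.1 Definitions and assumptions

Put $c=c_1+c_2$, $\delta=c_2-c_1$ and $T=T^1+T^2$. We take $c_1>0$, so that $c_1\ge\frac12$. As in [1], define $R_{ij}$ by $\langle T^i(z)\bar T^j(\bar w)\rangle=R_{ij}/(z-\bar w)^4$. This matrix depends on a single parameter $\omega\in[-1,1]$, given by
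$$\langle W\bar W\rangle=\omega\langle WW\rangle,\qquad W=c_2T^1-c_1T^2,\qquad \bar W=c_2\bar T^1-c_1\bar T^2 .$$
We will mostly use
$$r=2R_{11}=\frac{c_1(c_1+c_2\,\omega)}{c},\qquad c_{LR}=2R_{12}=c_1-r,\qquad \mathcal R=\frac{\delta+2r}{c}.\tag{2.1}$$
The bound (1.2) says $r\ge0$, or equivalently $\omega\ge-c_1/c_2$. The displacement operator is, up to normalisation,
$$D=T^2-\bar T^1=(\delta\,T-W-\bar W)/c .\tag{2.2}$$

In Lorentzian signature, label each light ray by the time $u$ at which it meets the defect. Then $T^1,T^2$ are incoming fields and $\bar T^1,\bar T^2$ are outgoing fields. For any one of the four, let $c_*$ be its central charge, $\Theta(u)$ its energy density, and $L(q)=\int e^{iqu}\Theta(u)\,du$. By a unitary defect we mean one with the following standard properties.

**(i)** There is a Hilbert space with a unitary action of the Möbius group (or its cover), an invariant vacuum $\Omega$ and a Hamiltonian $P\ge0$. The stress tensors and their normal ordered products are covariant Wightman fields on $\mathcal D=\bigcap_n\operatorname{Dom}P^n$. Their vacuum correlators are the continuations of the Euclidean ones.

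**(ii)** Equation (1.1) holds, $L(q)^\dagger=L(-q)$, and
$$[L(q),L(q')]=(q-q')L(q+q')+\tfrac{c_*}{12}\,q^3\,\delta(q+q').\tag{2.3}$$
The two incoming stress tensors commute with each other, and so do the two outgoing ones. By causality, an incoming field at $u$ commutes with an outgoing field at $u'<u$.

**(iii)** The four energies $E=L(0)$ are non-negative self-adjoint operators that commute with $P$, and $P=E^1+E^2=\bar E^1+\bar E^2$. For real Schwartz functions $f>-1$,
$$E+\int f\,\Theta\,du\ \ge\ -\frac{c_*}{48\pi}\int\frac{f'^2}{1+f}\,du .\tag{2.4}$$

Positivity of $E$ is the condition used in [3]. Inequality (2.4) is its image under a local conformal transformation, and is the energy inequality of Fewster and Hollands [8]. We assume nothing about rationality, discreteness of the spectrum or extended symmetries.

### 2.2 The bounds

The central charges of unitary highest weight representations of the Virasoro algebra form the set [7, 9]
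$$\mathbb U=\{c^{(m)}:m\ge2\}\cup[1,\infty),\qquad c^{(m)}=1-\frac6{m(m+1)} .$$

**Theorem 1.** *For each $m\ge2$ there is a constant $\kappa_m>0$, depending only on $m$, such that every unitary defect with $c^{(m)}<\delta<c^{(m+1)}$ obeys*
$$r\ \ge\ \kappa_m\;\frac{(\delta-c^{(m)})(c^{(m+1)}-\delta)}{c_1^{\,(m^2+m-1)/2}} .\tag{2.5}$$
*If instead $\delta\in\mathbb U$, then (i)–(iii) have a solution with $r=0$ for every non-zero $c_1\in\mathbb U$.*

Thus (1.2) is the best bound in terms of the central charges if and only if $\delta\in\mathbb U$. The case $m=2$ covers $0<\delta<\frac12$, and with it every pair of minimal models with different central charges. There (2.5) improves (1.2) by a factor:
$$\mathcal R\ \ge\ \frac{c_2-c_1}{c_1+c_2}\Big(1+\kappa_2\,\frac{1-2\delta}{c_1^{5/2}}\Big).\tag{2.6}$$

For the second result, call a defect *meromorphic* if $D$ lies in a unitary vertex operator algebra of defect fields with conformal vector $T$. This means an algebra of mutually local fields with a positive inner product, a unique vacuum and finite-dimensional weight spaces.

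A defect is meromorphic whenever it arises from a gluing automorphism of such an algebra containing $T^1$ and $T^2$. Examples are the free boson, free fermion and sub-symmetry defects of [1] and the domain walls of [10].

**Theorem 2.** *A meromorphic defect with $\delta>0$ obeys $\omega\ge\omega_*$, where $\omega_*$ is the unique zero in $(-1,-\frac12]$ of*
$$g(\omega)=(1-\omega)^2(1+2\omega)+\mu\,(1+\omega)^3,\qquad \mu=\frac{2c^2(2c_1-1)(2c_2-1)}{\delta^2\,(2c-1)} .\tag{2.7}$$
*This is stronger than (1.2) exactly when $\delta<\frac12$. Equality holds if and only if $\omega\ne1$ and some real linear combination of $T$ and $D$ is a Virasoro field of central charge $\frac12$.*

We will also obtain, for the same defects, the weaker but simpler inequality
$$(c_1+c_2-2c_{LR})^3\ \ge\ \tfrac12\,(c_2-c_1)^2 .\tag{2.8}$$

## 3 General defects

### 3.1 Perfect transmission

The vacuum module $V(c_*)$ is spanned by the monomials $L_{-n_1}\cdots L_{-n_k}|0\rangle$ with $n_i\ge2$. We call $k$ the degree and $\sum n_i$ the level. Let $\langle\cdot,\cdot\rangle_{c_*}$ be the Shapovalov form, and $G_N(c_*)$ its matrix on the ordered monomials of level $N$.

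Consider $V(c_1)\otimes V(c_1)\otimes V(\delta)$, with commuting Virasoro fields $Y,Y',X$ acting on the three factors, and set
$$T^1=Y,\qquad T^2=Y'+X,\qquad \bar T^1=Y',\qquad \bar T^2=Y+X .\tag{3.1}$$
We refer to this as the *model*. It satisfies (ii) for every $\delta$, and it has $r=0$ and $D=X$.

For $\delta\in\mathbb U$ the model is unitary once null vectors are removed, and it satisfies (i) and (iii) as well. This proves the last statement of Theorem 1. Whenever theories with central charges $c_1$ and $\delta$ are available, the model is realised by a defect of the kind considered in [1]: the identity defect of the first theory times a boundary condition of the second.

For $\delta\notin\mathbb U$ the model contains vectors of negative norm. We will copy these into the Hilbert space of an actual defect and show that their norms change by $O(r)$.

### 3.2 Almost perfect transmission

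The usual modes on a circle are not available, because an incoming field can have monodromy around an outgoing one. We use instead
$$\ell_n=\int_0^\infty\frac{q^{n-2}}{(n-2)!}\,e^{-q/2}L(-q)\,dq,\qquad n\ge2 .\tag{3.2}$$
By appendix A these operators and their adjoints preserve $\mathcal D$, and $\ell_n^\dagger\Omega=0$. From (2.3) one finds $[\ell_m,\ell_n]=(n-m)\ell_{m+n}$. The commutator $[\ell_m^\dagger,\ell_n]$ is a finite combination of the $\ell_k$, the $\ell_k^\dagger$ and $c_*$, with numerical coefficients.

In terms of the Euclidean field $\int e^{-qz}L(q)\,dq$, the operator $\ell_n$ is the mode $L_{-n}$ around $z=-\frac12$. Replacing $L_{-n}$ by $\ell_n$ in a quasi-primary $\xi\in V(c_*)$ therefore gives the state $\xi(-\frac12)\Omega$. Its squared norm is a two-point function at unit distance, and so equals $\langle\xi,\xi\rangle_{c_*}$. This is a polynomial identity in $c_*$, and it holds whether or not the form is positive.

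Write $a_n,a'_n,\bar a_n,\bar a'_n$ for the modes (3.2) of $T^1,T^2,\bar T^1,\bar T^2$, and put $t_n=a_n+a'_n=\bar a_n+\bar a'_n$. An *outgoing state* is a linear combination of monomials $\bar a_{n_1}\cdots\bar a_{n_j}\Omega$.

Throughout, $K$ denotes a constant that may depend on the mode numbers involved, but not on the theories or the defect. To keep track of $c_1$, assign a factor $\sqrt{c_1}$ to each mode. A commutator replaces two modes by one mode or by a central charge, so it never increases this count. Here we use $c_1\ge\frac12$ and $c_2\le3c_1$, which holds for $\delta\le1$.

The key estimate says that outgoing states are close to the vacuum of $T^1$ when $r$ is small. Let $\psi,\psi'$ be outgoing monomials of degrees $j,j'$, and let $A$ be a product of $k$ operators $a_n$ and $a_n^\dagger$. Then
$$\big|\langle\psi'|A|\psi\rangle-\langle\Omega|A|\Omega\rangle\langle\psi'|\psi\rangle\big|\ \le\ K\,c_1^{(j+j'+k-1)/2}\;r .\tag{3.3}$$
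The proof is in appendix B. In the model the left hand side is zero.

Now let $\xi\in V(\delta)$ be quasi-primary of level at most $N$, and hence of degree at most $N/2$. In the model, create the state $\xi(-\frac12)\Omega$ with the modes $a'_n-\bar a_n$ of $X$. Move every $\bar a$ to the right, using the relation $[\bar a_m,a'_n]=(n-m)\bar a_{m+n}$ of the model. The result has the form
$$\Psi=\sum_i x_i\,w_i\,\psi_i .\tag{3.4}$$
Here $w_i$ is a product of modes $a'_n$, $\psi_i$ is an outgoing monomial, and their degrees add up to at most $N/2$. The numbers $x_i$ are linear in $\xi$ and independent of the central charges.

For an arbitrary unitary defect we *define* $\Psi$ by the same expression (3.4). To evaluate $\|\Psi\|^2$, substitute $a'=t-a$. Then move each $t_n$ to the far left and each $t_n^\dagger$ to the far right, which uses only the commutators of the incoming fields.

On an outgoing state $t_n^\dagger$ acts as $\bar a_n^\dagger$, since $\bar a_n'^{\,\dagger}$ commutes with the $\bar a_m$ and annihilates $\Omega$. The result is again an outgoing state. In this way $\|\Psi\|^2$ becomes a finite combination of matrix elements $\langle\psi'|A|\psi\rangle$, with coefficients polynomial in $c_1$ and $c_2$.

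Each of these steps is also valid in the model, where the answer is $\langle\xi,\xi\rangle_\delta$. The two evaluations differ only through the left hand side of (3.3). We started with at most $N$ modes, so
$$0\ \le\ \|\Psi\|^2\ \le\ \langle\xi,\xi\rangle_\delta+K\,c_1^{(N-1)/2}\,r\,|\xi|^2 ,$$
where $|\xi|$ is the Euclidean norm of the coefficients of $\xi$.

The level $N$ subspace is the orthogonal sum of the spaces $L_{-1}^{N-n}Q_n$, where $Q_n$ consists of the quasi-primaries of level $n\ge2$. This decomposition does not depend on $\delta$. On each summand the form is a positive numerical multiple of the form on $Q_n$. Hence there are numbers $K_N$ such that
$$G_N(\delta)+K_N\,c_1^{(N-1)/2}\,r\;\mathbf 1\ \ge\ 0\tag{3.5}$$
for every unitary defect with $0\le\delta\le1$.

### 3.3 The gaps in the unitary series

For the first gap, level six suffices. In the basis $L_{-6},\ L_{-4}L_{-2},\ L_{-3}^2,\ L_{-2}^3$ one has
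$$G_6(\delta)=\delta\begin{pmatrix}\frac{35}2&5&18&24\\[2pt] 5&8+\frac52\delta&14&24+\frac92\delta\\[2pt] 18&14&36+8\delta&30\\[2pt] 24&24+\frac92\delta&30&\frac34(8+\delta)(16+\delta)\end{pmatrix}.$$
Take $\xi=(-108,-264,93,64)$, the null vector of the Ising model. Then $G_6\,\xi=\delta(1-2\delta)\,(0,186,-372,6-24\delta)$, so that
$$\langle\xi,\xi\rangle_\delta=-12\,\delta\,(1-2\delta)\,(6943+128\,\delta).$$
Inserting this into (3.5) gives (2.5) for $m=2$.

For general $m$ we use the vacuum determinant of Gorelik and Kac [11]. The zeros of $\det G_N$ lie at
$$c_{p,q}=1-\frac{6(p-q)^2}{pq},\qquad p>q\ge2\ \text{coprime},\qquad (p-1)(q-1)\le N .$$
The order of each zero equals the dimension of the kernel of $G_N(c_{p,q})$. It is one when $(p-1)(q-1)=N$.

Choose $N=m(m+1)$. If $p-q\ge2$ and $c_{p,q}>c^{(m)}$, then $pq>4N$, and so $(p-1)(q-1)\ge pq/3>N$. The only zero above $c^{(m)}$ is therefore the simple zero at $c^{(m+1)}$. Since $G_N(\delta)$ is positive definite for $\delta>1$, it has exactly one negative eigenvalue $\lambda(\delta)$ throughout the gap.

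The eigenvalues of $G_N(\delta)$ can be chosen analytic in $\delta$. At either end of the gap, the number of them that vanish equals the order of the zero of the determinant. Each therefore vanishes only to first order, and
$$\lambda(\delta)\le-\text{const}\cdot(\delta-c^{(m)})(c^{(m+1)}-\delta)$$
with a positive constant. Together with (3.5), this proves Theorem 1.

## 4 Meromorphic defects

### 4.1 Self-couplings of spin two fields

Let $\mathcal Q$ be the real vector space of hermitian quasi-primary fields of weight two in a unitary vertex operator algebra. Define forms $\mathcal N$ and $\mathcal C$ on it by
$$\langle x(z_1)y(z_2)\rangle=\frac{\mathcal N(x,y)}{2z_{12}^4},\qquad \langle x(z_1)y(z_2)y'(z_3)\rangle=\frac{\mathcal C(x,y,y')}{z_{12}^2z_{13}^2z_{23}^2}.$$
By locality and unitarity both are real and symmetric, and $\mathcal N$ is positive definite. We abbreviate their diagonal values as $\mathcal N(x)$ and $\mathcal C(x)$. For a Virasoro field both equal its central charge. Also $\mathcal C(T,x,y)=\mathcal N(x,y)$.

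We claim that
$$\mathcal C(x)^2\le2\,\mathcal N(x)^3\qquad\text{for all }x\in\mathcal Q,\tag{4.1}$$
and that equality for $x\neq0$ holds exactly on multiples of Virasoro fields of central charge $\frac12$. The proof finds a Virasoro field by maximising the cubic form, an idea that goes back to work on the Griess algebra [12, 13].

Let $x$ maximise $\mathcal C$ on the sphere $\mathcal N=1$, with value $\nu>0$. Stationarity gives $\mathcal C(x,x,y)=\nu\,\mathcal N(x,y)$ for all $y\in\mathcal Q$. Hence $e=x/\nu$ satisfies $\mathcal C(e,e,y)=\mathcal N(e,y)$.

The OPE $e(z)e(w)$ is symmetric under $z\leftrightarrow w$. This removes the third order pole and fixes the simple pole in terms of the double pole:
$$e(z)e(w)\sim\frac{\mathcal N(e)/2}{(z-w)^4}+\frac{U(w)}{(z-w)^2}+\frac{\partial U(w)/2}{z-w}.$$
The field $U$ is hermitian. It is quasi-primary, because $L_1U$ is the coefficient of the third order pole. Now $\mathcal N(U,y)=2\,\mathcal C(e,e,y)=2\,\mathcal N(e,y)$ for all $y\in\mathcal Q$, so $U=2e$.

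Thus $e$ is a unitary Virasoro field with central charge $\nu^{-2}>0$. By [7] this is at least $\frac12$, which proves (4.1) together with its equality case.

### 4.2 The bound on $\omega$

The field $W$ is primary with $\mathcal N(W)=c_1c_2c$. The double pole in its OPE with itself is $2(\delta W+c_1c_2T)$, see [1, app. A]. Since $\langle T\bar W\rangle=0$, it follows that
$$\mathcal C(W)=\delta\,c_1c_2c,\qquad \mathcal C(W,W,\bar W)=\omega\,\mathcal C(W),$$
and the same holds with $W$ and $\bar W$ exchanged. All orderings of these three-point functions are continuations of one Euclidean correlator. Therefore
$$\mathcal N(W+\bar W)=2(1+\omega)\,c_1c_2c,\qquad \mathcal C(W+\bar W)=2(1+3\omega)\,\delta\,c_1c_2c .\tag{4.2}$$
With (2.2) this gives $\mathcal N(D)=c_1+c_2-2c_{LR}$ and $\mathcal C(D)=\delta$. Inequality (2.8) is (4.1) for $x=D$.

A better choice of $x$ gives Theorem 2. By (2.2), $W+\bar W$ lies in $\mathcal Q$, and it is non-zero because $\omega\ge-c_1/c_2>-1$. Let $Z$ be the multiple of it with $\mathcal N(Z)=c$ and $\mathcal C(Z)=\gamma c$, where $\gamma\ge0$. Then
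$$\gamma^2=\frac{\delta^2}{2c_1c_2}\,\frac{(1+3\omega)^2}{(1+\omega)^3}.$$
Put $p=1/(2c)$ and $x=pT+\sqrt{p(1-p)}\,Z$. This field has
$$\mathcal N(x)=\tfrac12,\qquad \mathcal C(x)=c\,\big[\,p^3+3p^2(1-p)+\gamma\,(p(1-p))^{3/2}\,\big].$$
By (4.1), $\mathcal C(x)\le\frac12=pc$. This is equivalent to $\gamma\le(1-2p)/\sqrt{p(1-p)}$, that is, to
$$\frac{(1+3\omega)^2}{(1+\omega)^3}\ \le\ \frac{8c_1c_2\,(c-1)^2}{\delta^2\,(2c-1)}=2+\mu .\tag{4.3}$$
Since $2(1+\omega)^3-(1+3\omega)^2=(1-\omega)^2(1+2\omega)$, inequality (4.3) says $g(\omega)\ge0$.

The function $g$ is increasing on $[-1,0]$, negative at $-1$, and positive on $(-\frac12,1)$. So $g(\omega)\ge0$ means $\omega\ge\omega_*$. To compare this with (1.2), note that
$$g\Big(-\frac{c_1}{c_2}\Big)=\frac{c^2\,(4c_1-1)}{c_2^2\,(2c-1)}\,(2\delta-1).$$
Hence $\omega_*>-c_1/c_2$ exactly when $\delta<\frac12$.

If equality holds in (4.3), then $x$ is a Virasoro field of central charge $\frac12$. Conversely, suppose that such a field $e$ lies in the span of $T$ and $D$. Then $\mathcal N(e)=\mathcal N(e,T)=\frac12$, so $e=pT\pm\sqrt{p(1-p)}\,Z$, and $\mathcal C(e)=\frac12$ gives equality in (4.3). The only zero of $g$ in $[-1,1)$ is $\omega_*$. This completes the proof of Theorem 2.

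The parameter $\omega$ is unchanged by fusion with topological defects [1]. For a superposition of defects it is an average with positive weights. The bound $\omega\ge\omega_*$ therefore extends to all defects obtained from meromorphic ones by these two operations.

### 4.3 Domain walls between coset models

Let $G$ be simply laced with dual Coxeter number $h^\vee$. Gaiotto [10] constructed a conformal defect between the cosets
$$\frac{G_k\times G_1}{G_{k+1}}\qquad\text{and}\qquad\frac{G_{k+1}\times G_1}{G_{k+2}} .$$
It uses the chiral algebra $(G_k\times G_1\times G_1)/G_{k+2}$, with the gluing automorphism that exchanges the two level one factors. It is therefore meromorphic. Its proposed interpretation as a renormalisation group wall plays no role here.

Label the three factors $0,a,b$. Let $S_I$ be the Sugawara tensor of the diagonal currents of a subset $I$ of the factors. Then
$$T=S_0+S_a+S_b-S_{0ab},\qquad T^1=S_0+S_a-S_{0a},\qquad \bar T^1=S_0+S_b-S_{0b}.$$
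The algebra also contains $e=S_a+S_b-S_{ab}$, the stress tensor of $(G_1\times G_1)/G_2$. Expanding the square of the total current gives
$$(k+2+h^\vee)S_{0ab}=(k+1+h^\vee)(S_{0a}+S_{0b})+(2+h^\vee)S_{ab}-(k+h^\vee)S_0-(1+h^\vee)(S_a+S_b).$$
For $D=T-T^1-\bar T^1$ this implies
$$D=\frac{(h^\vee+2)\,e-T}{k+1+h^\vee}.$$

The central charge of $e$ is $2\operatorname{rank}G/(h^\vee+2)$. It equals $\frac12$ for $G=SU(2)$ and for $G=E_8$. By Theorem 2, **these two families of walls have the largest transmission among all meromorphic defects with the same central charges, for every $k\ge1$.**

Their transmission was computed by Brunner and Schmidt-Colinet [14]:
$$c_{LR}=\operatorname{rank}G\;\frac{k\,(k+2+2h^\vee)}{(k+1+h^\vee)^2}.$$
For the minimal models with $c_1=c^{(m)}$ and $c_2=c^{(m+1)}$, the optimal bound for meromorphic defects is thus
$$c_{LR}\le\frac{(m-2)(m+4)}{(m+1)^2}.\tag{4.4}$$

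Theorem 2 also simplifies when the first theory is the Ising model. Then $\mu=0$ and $\omega_*=-\frac12$, so that
$$c_{LR}\le\frac{3c_2}{2(2c_2+1)} .$$
Some values are listed below.

| $c_1$ | $c_2$ | bound on $c_{LR}$ from (1.2) | bound from Theorem 2 | attained by |
|---|---|---|---|---|
| $1/2$ | $7/10$ | $1/2$ | $7/16$ | $SU(2)$, $k=1$ |
| $7/10$ | $4/5$ | $7/10$ | $16/25$ | $SU(2)$, $k=2$ |
| $1/2$ | $21/22$ | $1/2$ | $63/128$ | $E_8$, $k=1$ |
| $1/2$ | $4/5$ | $1/2$ | $6/13$ | no example known to us |

In the first and third rows, $T^1$ and $\bar T^1$ are pairs of Ising vectors of types 2A and 3C in Sakuma's classification [15].

## 5 Conclusions and outlook

The bound proposed in [1] and proved in [3] can be improved precisely when $c_2-c_1$ lies outside the unitary series. In that case every unitary defect reflects a definite fraction of the energy arriving from either side, and no sequence of defects approaches the old bound. For example, this holds between $SU(2)_k$ and $SU(2)_{k+1}$ for all $k\ge2$, even if the defect breaks the current algebra that is assumed in [6].

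Two points remain open. First, we have not evaluated the constants $\kappa_m$, and we do not know whether the powers of $c_1$ in (2.5) are necessary. Between consecutive minimal models, Theorem 1 shows that $r$ is at least of order $\delta$, while Gaiotto's walls have $r\approx3(\delta/12)^{2/3}$ for large $m$. The best exponent for general defects therefore lies between $\frac23$ and $1$. For meromorphic defects it is $\frac23$.

Second, we conjecture that Theorem 2 holds for all unitary defects, but we have not proved this. The argument of section 4.1 needs $D$ to be local with respect to itself. The conjecture would make (4.4) the optimal bound between consecutive minimal models without any restriction on the defect.

## A An energy bound on the line

We show that each of the four stress tensors obeys
$$\int_0^\infty\|L(q)\psi\|^2\,dq\ \le\ K\,c_*\,\langle\psi|E^3|\psi\rangle,\qquad\psi\in\mathcal D .\tag{A.1}$$
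The induction on the energy is adapted from the proof of energy bounds on the circle [16].

Let $\Pi_s$ be the spectral projection of $E$ onto $[0,s]$. For a real Schwartz function $f$, put $\Theta_\epsilon(u)=\int\epsilon f(\epsilon(u-u'))\,\Theta(u')\,du'$. Apply (2.4) to plus and minus this test function, divided by twice its supremum. This gives
$$\|\Pi_s\,\Theta_\epsilon(u)\,\Pi_s\|\le K_f\,(\epsilon s+c_*\epsilon^2),\tag{A.2}$$
uniformly in $u$. Choose $f$ with Fourier transform equal to one on $[-1,1]$. Then $L(q)=\int e^{iqu}\Theta_\epsilon(u)\,du$ for $|q|\le\epsilon$.

Take finitely many orthonormal functions $f_j\in C_c^\infty(\epsilon,2\epsilon)$, and set $A_j=\int f_j(q)L(q)\,dq$. Let $M(s)$ be the supremum of $\sum_j\|A_j\psi\|^2$ over unit vectors $\psi\in\Pi_s\mathcal D$. Each $A_j$ lowers $E$ by at least $\epsilon$, so $M(s)=0$ for $s<\epsilon$.

For such a $\psi$ put $\eta_j=A_j\psi\in\Pi_{s-\epsilon}\mathcal D$ and $\sigma=\sum_j\|\eta_j\|^2$. By the Cauchy–Schwarz inequality,
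$$\sigma^2\le\Big\|\sum_jA_j^\dagger\eta_j\Big\|^2=\sum_{j,k}\langle A_k\eta_j|A_j\eta_k\rangle+\sum_{j,k}\langle\eta_j|[A_j,A_k^\dagger]|\eta_k\rangle .$$
The first sum is at most $\sum_{j,k}\|A_k\eta_j\|^2\le M(s-\epsilon)\,\sigma$.

For the second sum, put $\eta(q)=\sum_k\overline{f_k(q)}\,\eta_k$, so that $\int\|\eta(q)\|^2dq=\sigma$. By (2.3) the sum equals
$$\frac{c_*}{12}\int q^3\|\eta(q)\|^2dq+2\operatorname{Re}\int\langle\tilde\eta_1(u)|\Theta_\epsilon(u)|\tilde\eta_0(u)\rangle\,du,\qquad \tilde\eta_n(u)=\int q^ne^{-iqu}\eta(q)\,dq .$$
By (A.2) and Plancherel's theorem this is at most $K(\epsilon^2s+c_*\epsilon^3)\,\sigma$. Hence
$$M(s)\le M(s-\epsilon)+K(\epsilon^2s+c_*\epsilon^3).$$
After at most $s/\epsilon$ steps we find $M(s)\le Kc_*\,\epsilon s^2$.

This bound does not depend on the family $f_j$. So $L(q)\psi$ is square integrable on $(\epsilon,2\epsilon)$, with the same bound on the integral of its squared norm. Summing over $\epsilon=s/2,\,s/4,\dots$ bounds the left hand side of (A.1) by $Kc_*s^3\|\psi\|^2$ on $\Pi_s\mathcal D$.

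That left hand side is invariant under $\psi\mapsto e^{itE}\psi$, so disjoint spectral subspaces of $E$ contribute separately. Splitting the spectrum into dyadic intervals now gives (A.1).

Write $\|\psi\|_s=\|(1+P)^s\psi\|$. The operator $L(q)$ lowers $P$ by $q$, and $E\le P$. A dyadic splitting of the spectrum of $P$ therefore turns (A.1) into
$$\int_0^\infty q^{2n}\,\|L(q)\psi\|_s^2\,dq\ \le\ K\,c_*\,\langle\psi|E\,(1+P)^{2s+2n+2}|\psi\rangle .\tag{A.3}$$

It follows that $\int f(q)L(q)\,dq$ is defined on $\mathcal D$, and preserves it, whenever all the functions $q^nf(q)$ are square integrable. For the part with $q>0$ this is (A.3). The part with $q<0$ is reduced to it by one use of (2.3). There is no contribution concentrated at $q=0$, because (A.2) tends to zero with $\epsilon$ for every profile $f$. The relations (2.3) extend to these test functions by continuity, which covers the modes (3.2).

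## B Proof of the estimate (3.3)

In this appendix $L(q)$ refers to $T^1$, and $\rho=r/c_1$. Let $V$ be $V(c_1)$ modulo null vectors. For $v\in V$, let $v(z)$ be the corresponding field built from $T^1$, and $\bar v(z)$ the one built from $\bar T^1$. We use the coordinate $z=\tau+iu$, so that $T^1(z)=\int e^{-qz}L(q)\,dq$. The outgoing states are the vectors $\bar v(-\frac12)\Omega$.

### B.1 Incoming fields in outgoing states

The closed span of the outgoing states is the subspace generated from $\Omega$ by $\bar T^1$. The orthogonal projection onto it commutes with the Möbius group. It therefore maps $v(z)\Omega$ to $\overline{Sv}(z)\Omega$, where $S:V\to V$ commutes with $L_0$ and $L_{\pm1}$. On $L_{-2}|0\rangle$ the map $S$ acts as multiplication by $\rho$.

For outgoing states $\psi,\psi'$ and $|\operatorname{Re}z|<\frac12$ we have
$$\langle\psi'|v(z)|\psi\rangle=\langle\psi'|\overline{Sv}(z)|\psi\rangle .\tag{B.1}$$
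To see this, consider $\langle\bar w'(iu')\,[v(iu)-\overline{Sv}(iu)]\,\bar w(iu'')\rangle$. For $u>u''$, causality allows us to move the bracket to the right. There it creates a vector orthogonal to all outgoing states, so the correlator vanishes. Since it is the boundary value of an analytic function, it vanishes identically.

For $v=L_{-2}|0\rangle$, equation (B.1) is the identity behind the result of [3]. We integrate it over $u$, and use that $P$ preserves the outgoing states and acts on them as $\bar E^1$. This gives
$$\langle\psi|E^1(1+P)^n|\psi\rangle=\rho\,\langle\psi|P(1+P)^n|\psi\rangle .\tag{B.2}$$

### B.2 Terms with both creation and annihilation operators

Split $T^1=T_++T_-$ into the parts with $q>0$ and $q<0$. Let $\alpha(z)$ be a product of $k\ge1$ factors $\partial^nT_+(z)/n!$. For outgoing $\psi$ and sufficiently large $s$,
$$\|\alpha(\tfrac12)\psi\|^2+\int\|\alpha(iu)\psi\|^2\,du\ \le\ K\,c_1^k\,\rho\,\|\psi\|_s^2 .\tag{B.3}$$

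Indeed, by (A.3) and the Cauchy–Schwarz inequality, each factor is bounded by $K\sqrt{c_1}$ as a map between suitable norms $\|\cdot\|_s$, uniformly for $\operatorname{Re}z\ge0$. We use this for all factors but the rightmost one. For that factor we use (A.3) together with (B.2), which supplies the factor $\rho$. The integral over $u$ is done by Plancherel's theorem.

Note that $a_n^\dagger=\pm\,\partial^{n-2}T_+(\frac12)/(n-2)!$, and that $\|\psi\|_s\le Kc_1^{j/2}$ for a monomial of degree $j$.

Now normal order the product $A$ in (3.3). The constant term is $\langle\Omega|A|\Omega\rangle$. A term containing both creation and annihilation operators has matrix element $\pm\langle\alpha'(\frac12)\psi'|\alpha(\frac12)\psi\rangle$, which satisfies the required bound by (B.3).

It remains to treat terms with only annihilation operators, and their adjoints. For these, (B.3) gives only $O(\sqrt\rho)$, so a further argument is needed.

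### B.3 Terms with only annihilation operators

Let $v=L_{-n_1}\cdots L_{-n_k}|0\rangle$. Its field is obtained by iterating the normal ordered product
$$(L_{-n}w)(z)=\frac{\partial^{n-2}T_-(z)\;w(z)+w(z)\;\partial^{n-2}T_+(z)}{(n-2)!}.$$
The expansion has one term $\alpha_v(z)$ containing only $T_+$, with $\alpha_v(\frac12)=\pm a_{n_k}^\dagger\cdots a_{n_1}^\dagger$. It has one term containing only $T_-$. For $z=iu$, all other terms have the form $\pm\alpha'(iu)^\dagger\alpha(iu)$.

Decompose the matrix element accordingly:
$$F(u)=\langle\psi'|v(iu)|\psi\rangle=F_+(u)+F_-(u)+F_0(u).$$
By (B.1), $F$ is a rational function that decays at least like $u^{-4}$. By (B.3),
$$\|F_0\|_{L^1}\le K\,c_1^{k/2}\,\rho\,\|\psi\|_s\|\psi'\|_s .\tag{B.4}$$
Write $F(u)=\int e^{-iqu}\hat F(q)\,dq$, and similarly for the three parts. Then $\hat F$ and $\hat F_0$ are continuous, $\hat F_\pm$ is supported on $\pm q\ge0$, and
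$$\hat F_+=\hat F-\hat F_0\qquad\text{for }q>0.\tag{B.5}$$

*The integral of $F$.* Suppose that $k\ge2$. By iterating (A.3), $F_+(u)=\int e^{-iu(q_1+\dots+q_k)}\phi(q_1,\dots,q_k)\,d^kq$ with $\phi\in L^1\cap L^2(\mathbb R_+^k)$. Hence
$$\int_0^\epsilon|\hat F_+|\,dq\le\epsilon^{k/2}\,\|\phi\|_{L^2([0,\epsilon]^k)}=o(\epsilon).$$
Averaging (B.5) over $[0,\epsilon]$ shows that $\hat F(0)=\hat F_0(0)$. Therefore
$$\Big|\int F\,du\Big|\le K\,c_1^{k/2}\,\rho\,\|\psi\|_s\|\psi'\|_s .\tag{B.6}$$
For $k=1$ the same bound follows directly from $Sv=\rho v$. By linearity it holds for any fixed combination of non-vacuum monomials of degree at most $k$.

*The size of $Sv$.* Let $v$ be such a combination which is quasi-primary of weight $h\ge2$, and put $w=Sv$. Apply (B.6) with $\psi'=\bar w(-\frac12)\Omega$ and $\psi=\bar T^1(-\frac12)\Omega$. Then $\|\psi'\|_s\le K\|w\|$ and $\|\psi\|_s\le K\sqrt{c_1}$.

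By (B.1), $F$ is the three-point function of $w$, its conjugate and the stress tensor. Up to a sign,
$$F(u)=\frac{h\,\|w\|^2}{(\frac12-iu)^{2h-2}\,(\frac12+iu)^2},\qquad \int F\,du=2\pi\,h\,(2h-2)\,\|w\|^2 .$$
Comparison with (B.6) gives
$$\|Sv\|\le K\,c_1^{(k+1)/2}\,\rho .\tag{B.7}$$
The operators $L_{\pm1}$ act on monomials with numerical coefficients and do not raise the degree. So every monomial of degree $k\ge1$ is a numerical combination of derivatives of quasi-primaries of degree at most $k$, and (B.7) holds for it as well.

*Conclusion.* Let $\psi,\psi'$ be monomials of degrees $j,j'$. Decompose them and $v$ into derivatives of quasi-primaries. By (B.1), $F$ becomes a finite sum of fixed integrable rational functions, each multiplied by a three-point coefficient.

Each coefficient is the inner product of a component of $Sv$ with a term in the OPE of the other two fields. By the counting rule of section 3.2, that term has norm at most $Kc_1^{(j+j')/2}$. With (B.7) we obtain
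$$\|F\|_{L^1}\le K\,c_1^{(j+j'+k+1)/2}\,\rho .$$
Finally, by (B.4) and (B.5),
$$|\langle\psi'|\alpha_v(\tfrac12)|\psi\rangle|=\Big|\int_0^\infty e^{-q/2}\,(\hat F-\hat F_0)\,dq\Big|\le\frac{\|F\|_{L^1}+\|F_0\|_{L^1}}\pi\le K\,c_1^{(j+j'+k+1)/2}\,\rho .$$
Since $\rho=r/c_1$, this completes the proof of (3.3).
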